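\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cal}{\mathcal}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{A structure without NP-intermediate problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem in NP is intermediate if it is neither in P nor NP-complete. By Ladner's theorem, such problems exist unless $\PP=\NP$. We show that this theorem fails for computation over arbitrary structures, even in the presence of effective quantifier elimination. There is a countable structure of finite signature, with quantifier elimination and a decidable theory, over which $\PP\neq\NP$ and no problem is intermediate. In fact, for every $r$ the same theory has a model with exactly $2^r$ NP-degrees. In the other direction, a Baire category argument shows that Ladner's theorem holds over every Borel structure with quantifier elimination whose parameters can store arbitrary sets of integers.
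\end{abstract}

\maketitle

\section{Introduction}

Let $\Cal M$ be a first-order structure of finite signature. Blum, Shub and Smale \cite{BSS} introduced complexity classes $\PP_{\Cal M}$ and $\NP_{\Cal M}$ when $\Cal M$ is a ring, and Goode \cite{Goode} and Poizat \cite{Poizat} extended them to all such structures. The machines behind these classes perform the basic operations and tests of $\Cal M$ at unit cost, and each may use finitely many elements of $\Cal M$ as parameters. A problem in $\NP_{\Cal M}$ is \textbf{intermediate} if it is neither in $\PP_{\Cal M}$ nor $\NP_{\Cal M}$-complete. For Turing machines, Ladner \cite{Ladner} proved that intermediate problems exist unless $\PP=\NP$. His proof uses almost nothing about NP beyond the decidability of its problems. Over a structure, this decidability is supplied by an algorithm that eliminates quantifiers. This leads to the following question:
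\begin{center}
\emph{Does Ladner's theorem hold over every structure\\ with effective quantifier elimination?}
\end{center}

\noindent The difficulty lies in the parameters. A diagonalization has to defeat each program for all values of its parameters, and this need not happen at any finite stage. Malajovich and Meer \cite{MM} overcame the difficulty for the complex field. Ben-David, Meer and Michaux \cite{BMM} examined the scope of Ladner's method and the role of quantifier elimination in it. They obtained intermediate problems under the stronger hypothesis that NP is not contained in a non-uniform version of P. The relevant version is Michaux's class $\PP/\mathrm{const}$, which equals P over $\omega$-saturated structures (see \cite{Michaux} and Chapuis and Koiran \cite{CK}). Meer \cite{Meer} treated real machines that use their parameters in a restricted way. Most of this work is aimed at the real field; see \cite[Section 4]{MW} for a recent account. Each of these results either controls the parameters or strengthens the hypothesis $\PP\neq\NP$. To our knowledge, it has remained open whether any such assumption is needed. We show that it is, and so answer the question negatively.

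\begin{thmA}
There is a complete decidable theory of finite signature, with effective quantifier elimination, that has for every $r\in\N$ a countable model whose NP-degrees form a boolean algebra with $2^r$ elements. In particular, it has a model $\Cal M$ such that $\PP_{\Cal M}\neq\NP_{\Cal M}$, yet every problem in $\NP_{\Cal M}$ is either in $\PP_{\Cal M}$ or $\NP_{\Cal M}$-complete.
\end{thmA}

\noindent Degrees and completeness refer to polynomial-time many-one reductions. No unproved hypothesis from complexity theory is used. The signature consists of a constant, three unary functions and a unary predicate.\newline

\noindent The models in Theorem A are built for the purpose, and our second result limits where else such examples can occur. A structure is \textbf{Borel} if its universe is a standard Borel space and its basic functions and relations are Borel. We say that $\Cal M$ \textbf{stores sets} if for every $S\subseteq\N$ the set of tuples whose size lies in $S$ belongs to $\PP_{\Cal M}$.

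\begin{thmB}
Let $\Cal M$ be a Borel structure that has quantifier elimination and stores sets. If $\mathbf a<\mathbf b$ are NP-degrees over $\Cal M$, then the partial order $\Cal P(\N)/\mathrm{Fin}$ embeds into the interval $[\mathbf a,\mathbf b]$. In particular, intermediate problems exist unless $\PP_{\Cal M}=\NP_{\Cal M}$.
\end{thmB}

\noindent Neither saturation nor effectivity is assumed here. The ordered field $\R$ and the valued fields $\C_p$ satisfy the hypotheses, because over them a machine can read off the digits of a parameter.\newline

\noindent We sketch the proof of Theorem A. We start from the tree of binary words and mark some of its nodes. Most marks encode a PSPACE-complete set, which makes boolean search easy. The others hide a sequence of bits $b_0,b_1,\dots$ at very sparse scales $n_0<n_1<\cdots$. If $b_k=1$, there are two marks at distance $n_k$ from each other, but exponentially far from the root. A nondeterministic machine can guess this pair, while a deterministic one has no time to walk to it. Since the scales are sparse, each instance of an NP problem is either easy or equivalent to a single statement $b_k=1$. We then adjoin infinite words, which do not change the theory but can serve as parameters. They disclose $b_k$ after a delay, and we allow the delays that are superpolynomial in $n_k$ along an ultrafilter. A problem that asks about $b_k$ polynomially early is complete. Any other problem is solved by a suitable parameter.

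Encoding an oracle by a padded predicate is an idea from the constructions of structures with $\PP=\NP$ by Ga\ss ner \cite{Gassner}, Hemmerling \cite{Hemmerling} and Prunescu \cite{Prunescu}. The use of PSPACE goes back to Baker, Gill and Solovay \cite{BGS}. Structures with other prescribed relations between complexity classes were built by Mainhardt \cite{Mainhardt}.

\subsection*{Remarks} We add three comments on the scope of the two theorems.\newline

\noindent\textbf{1.} In the models of Theorem A, distinct many-one NP-degrees remain distinct under polynomial-time Turing reductions (Lemma \ref{lem:hard}). So the theorem holds for both notions of degree.\newline

\noindent\textbf{2.} In these models every NP problem becomes easy once the bits $b_k$ are given as advice. Thus P and NP are separated only as uniform classes, as one should expect in view of \cite{BMM}.\newline

\noindent\textbf{3.} Countable structures are Borel. Hence Theorem A shows that storing sets cannot be omitted from the hypotheses of Theorem B. We do not know whether being Borel can be omitted, even for expansions of the real field.

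\subsection*{Notations}
All structures have finite signature and two distinct elements $0,1$ named by closed terms. A \textbf{problem} over $\Cal M$ is a subset of $M^*:=\bigcup_n M^n$, and the \textbf{size} of $x\in M^n$ is $n$. A \textbf{bit string} is a tuple of $0$'s and $1$'s, and $\un n$ is the tuple of $n$ ones. We write $\#A$ for the cardinality of $A$.

A machine has a finite program and a finite tuple $c$ of parameters. We regard it as a Turing machine that is told the size of the input $x$. In one step it can apply a basic function to, or test an atomic relation on, entries of $(x,c)$ and elements it has already built. Time bounds are increasing polynomials $q$ with $q(n)\geq n$, chosen so that they also bound the depth of all terms that the machine evaluates. A problem $X$ is in $\NP_{\Cal M}$ if there are $Y\in\PP_{\Cal M}$ and a polynomial $q$ such that $x\in M^n$ lies in $X$ iff $(x,y)\in Y$ for some $y\in M^{q(n)}$.

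We write $X\leq Y$ if $X$ is many-one reducible to $Y$ in polynomial time, with parameters allowed. The problems $\emptyset$ and $M^*$ are \textbf{trivial}. An \textbf{NP-degree} is an equivalence class of non-trivial problems in $\NP_{\Cal M}$. The least NP-degree consists of the non-trivial problems in $\PP_{\Cal M}$. We use the Cook--Levin theorem in the following form.

\begin{fact}[\cite{Poizat}; see also {\cite[Appendix B]{KMMB}}]\label{fact:cook}
Let $X\in\NP_{\Cal M}$. There are a tuple $c$ from $M$ and existential formulas $\varphi_n$, computable by a Turing machine in time polynomial in $n$, such that $x\in M^n$ lies in $X$ iff $\Cal M\models\varphi_n(x,c)$.
\end{fact}

\section{Construction of $\Cal M(T,\Cal S)$}

A \textbf{word} is an element of $\{0,1\}^*$. Words will be single elements of our structures and should not be confused with bit strings. The empty word is $\epsilon$, and $|w|$ is the length of $w$. Fix a PSPACE-complete set $H$ of words with
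\[
1^*\subseteq H\subseteq 1^*\cup\{01,10\}^*.
\]
For $n\geq1$ set $v_n:=0^{2^n}1^{2^n+1}$. For $T\subseteq\N_{>0}$ and $\rho\in\N$ set
\[
V_T:=\{0^{|w|}1w : w\in H\}\cup\{0^nv_n : n\in T\},\qquad T_{[\rho]}:=\{n\in T: 2^n\leq\rho\}.
\]

\begin{defn}
Let $T\subseteq\N_{>0}$ and $\Cal S\subseteq\{0,1\}^{\N}$. The universe of $\Cal M(T,\Cal S)$ consists of all words and of all pairs $(\alpha,h)$, where $h\in\mathbb Z$ and $\alpha$ arises from a member of $\Cal S$ by deleting a finite initial segment and then prefixing a word. The signature is $(\epsilon,s_0,s_1,p,V)$. On words, $s_i(w)=iw$, and $p$ deletes the first letter, with $p(\epsilon)=\epsilon$. On pairs,
\[
s_i(\alpha,h)=(i\alpha,h+1),\qquad p(i\alpha,h)=(\alpha,h-1).
\]
The predicate $V$ is interpreted as $V_T$, and its elements are called \textbf{marked}. We write $\Cal W(T)$ for the substructure $\Cal M(T,\emptyset)$ of words.
\end{defn}

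\noindent Pairs are considered to have infinite length. For a word $\sigma$ and any element $x$, we write $\sigma x$ for the result of prefixing $\sigma$ to $x$ by means of $s_0$ and $s_1$. Since $ps_i$ is the identity, every term of depth at most $\rho$ is equivalent to one of the form $\sigma p^ix$, where $|\sigma|+i\leq\rho$ and $x$ is a variable or $\epsilon$. Until the end of Section \ref{section:np}, let $\Cal M=\Cal M(T,\Cal S)$.

\begin{lem}\label{lem:marks}
\begin{itemize}
\item[(i)] A marked word of length greater than $2\ell$ begins with $0^\ell$.
\item[(ii)] For $n\geq1$, the elements $v$ and $0^nv$ are both marked iff $v=v_n$ and $n\in T$.
\item[(iii)] The set of marked words of length at most $\rho$ depends only on $T_{[\rho]}$.
\end{itemize}
\end{lem}
\begin{proof}
The word $0^j1w$ is marked iff either $w\in H$ and $j=|w|$, or $w=1^{2^n}$ and $j=|w|+n$ for some $n\in T$. In both cases $j\geq|w|$. All three statements follow.
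\end{proof}

\begin{lem}\label{lem:oracle}
Over $\Cal M$, and without parameters, $T_{[\rho]}$ is computable in time polynomial in $\rho$. Every function on bit strings that is computable in polynomial space and has polynomially bounded output is computable over $\Cal M$ in polynomial time, again without parameters.
\end{lem}
\begin{proof}
To test $n\in T$, build $0^nv_n$ in $O(2^n)$ steps and test $V$. To test $w\in H$, build $0^{|w|}1w$ and test $V$. The second statement follows because $H$ is PSPACE-complete.
\end{proof}

\subsection*{Moving finite sets}
Call $x$ \textbf{adjacent} to $s_0x$ and to $s_1x$. This makes $M$ a forest. A finite connected set $K$ has the form $\{\sigma z:\sigma\in\Sigma\}$, where $z\in K$ and $\Sigma$ is a set of words of length less than $\#K$. An \textbf{embedding} of a finite set $A\subseteq M$ into $\Cal M'=\Cal M(T',\Cal S')$ is an injective map that preserves and reflects the relations
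\begin{equation}\label{eq:atoms}
x=\epsilon,\qquad V(x),\qquad y=s_0x,\qquad y=s_1x.
\end{equation}

\begin{defn}
Let $A\subseteq M$ and $\#A\leq\ell$. Relative to $\ell$, a connected component of $A$ is \textbf{low} if it contains a word of length at most $2\ell$. A component that is not low is \textbf{special} if it has at least two marked elements, and \textbf{free} otherwise.
\end{defn}

\noindent Note that low components consist of words of length less than $3\ell$.

\begin{lem}\label{lem:special}
Let $K$ be a special component. There is $n\in T$ with $n<\ell$ such that the marked elements of $K$ are exactly $v_n$ and $0^nv_n$. If $n\in T'$, then the identity map embeds $K$ into $\Cal M'$.
\end{lem}
\begin{proof}
Write $K=\{\sigma z:\sigma\in\Sigma\}$ as above. If $\sigma z$ is marked, then $\sigma$ consists of zeros by Lemma \ref{lem:marks}(i). So any two marked elements of $K$ have the form $v,0^nv$ with $n<\ell$, and the first statement follows from Lemma \ref{lem:marks}(ii). Applying it with $T'$ in place of $T$, we see that $K$ has no further marked element in $\Cal M'$.
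\end{proof}

\noindent We call this $n$ the \textbf{type} of $K$. As $K$ is connected, it contains $0^jv_n$ for all $j\leq n$.

\begin{lem}\label{lem:move}
Let $A\subseteq M$ with $\#A\leq\ell$, and let $A_0$ be obtained from $A$ by removing some free components. Every embedding of $A_0$ into $\Cal M'$ extends to an embedding of $A$ that maps $A\setminus A_0$ to words of length at most $13\ell$.
\end{lem}
\begin{proof}
Let $K=\{\sigma z:\sigma\in\Sigma\}$ be free. If $K$ has a marked element, then by Lemma \ref{lem:marks}(i) this element is $0^jz$ for some $j<\ell$. Otherwise set $j:=\ell$. For odd $m$ with $2\ell<m<6\ell$ consider the map
\[
e_m:\sigma z\mapsto\sigma0^{m-j}1^{m+1}.
\]
Its values have length greater than $2\ell$ and at most $13\ell$. If $e_m(\sigma z)$ is marked, then $\sigma$ consists of zeros. Since $1^m\in H$ and $m$ is not a power of $2$, it follows that $e_m(\sigma z)$ is marked iff $\sigma=0^j$. Hence $e_m$ is an embedding of $K$ into $\Cal M'$.

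Every element equal or adjacent to a value of $e_m$ is a word ending in $01^{m+1}$. Thus each element in the image of $A_0$ rules out at most one of the $2\ell$ possible values of $m$. Use different remaining values for the different components of $A\setminus A_0$. Their images are then disjoint from, and not adjacent to, each other and the image of $A_0$.
\end{proof}

\subsection*{Existential sentences}
An existential formula is \textbf{flat} if its atomic subformulas are equations between variables or have one of the forms \eqref{eq:atoms}. Observe that $y=px$ holds iff $x=s_0y$ or $x=s_1y$ or $x=y=\epsilon$. So by naming subterms we can make any existential formula flat in polynomial time. If a flat formula holds of $a$, then it holds of the image of $a$ under any embedding of a set that contains the entries of $a$ and the witnesses.

\begin{prop}\label{prop:sentences}
Let $\theta$ be a flat sentence with at most $\ell$ variables, where $\ell\geq1$.
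\begin{itemize}
\item[(i)] If $\Cal M\models\theta$, $T_{[3\ell]}=T'_{[3\ell]}$ and $T\cap[1,\ell]\subseteq T'$, then $\Cal W(T')\models\theta$.
\item[(ii)] $\Cal M\models\theta$ iff $\Cal W(T\cap[1,\ell])\models\theta$.
\item[(iii)] Given $\theta$, $\un\ell$ and $F\subseteq[1,\ell]$, a Turing machine can decide in polynomial space whether $\Cal W(F)\models\theta$.
\end{itemize}
\end{prop}
\begin{proof}
For (i), let $A$ be a set of at most $\ell$ witnesses. By Lemma \ref{lem:marks}(iii) and Lemma \ref{lem:special}, the identity embeds the union of the low and the special components into $\Cal W(T')$. Extend it by Lemma \ref{lem:move}. Since $2^n\leq3\ell$ implies $n\leq\ell$, we get (ii) by applying (i) in both directions.

For (iii), apply the proof of (i) with $T=T'=F$. If $\theta$ holds, then it has witnesses each of which has length at most $13\ell$ or lies within distance $\ell$ of some $v_n$ with $n<\ell$. Code a word by its first letter and the lengths of its runs, written in binary. The witnesses have codes of polynomial length, so we can try all such codes. The relations \eqref{eq:atoms} can be tested on codes in polynomial space. Indeed, the only issue is to decide whether a coded word lies in $H$, and a word in $H\setminus1^*$ has no run longer than $2$ and can be written out.
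\end{proof}

\section{Quantifier elimination}

We next show that polynomially many atomic tests on a tuple determine which short existential formulas it satisfies.

\begin{defn}
Let $a=(a_1,\dots,a_m)\in M^m$. The \textbf{$\rho$-record} of $a$ is the list of the truth values of
\[
p^ia_s=p^ja_u,\qquad p^ia_s=\epsilon,\qquad p^ia_s=s_1p^{i+1}a_s,\qquad V(0^jp^ia_s)
\]
for $i,j\leq\rho$ and $s,u\leq m$. We set $A_\rho(a):=\{0^jp^ia_s: i\leq\rho+1,\ j\leq\rho,\ s\leq m\}$.
\end{defn}

\noindent The record tells us the first letter of $p^ia_s$ for each $i\leq\rho$, if there is one. We identify a record with the quantifier-free formula that expresses it. If $e$ is an embedding of $A_\rho(a)$, then $e(a)$ has the same $\rho$-record as $a$, and $A_\rho(e(a))=e(A_\rho(a))$.

\begin{lem}\label{lem:atomic}
The truth value at $a$ of an atomic formula whose terms have depth at most $\rho$ can be computed in polynomial space from the formula, the $3\rho$-record of $a$ and $T_{[4\rho]}$.
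\end{lem}
\begin{proof}
Treat $\epsilon$ as an additional entry of $a$. Consider an equation $\sigma p^ia_s=\tau p^ja_u$. It is false unless one of $\sigma,\tau$ is a prefix of the other, say $\sigma=\tau\sigma'$. In that case it holds iff $p^ja_u$ begins with $\sigma'$ and $p^{j+|\sigma'|}a_u=p^ia_s$. The record decides this.

Now consider $V(\sigma p^ia_s)$. If $p^{3\rho}a_s=\epsilon$, then the record determines the word $a_s$. The word $\sigma p^ia_s$ has length at most $4\rho$, and we decide whether it is marked using $H$ and $T_{[4\rho]}$. Otherwise $\sigma p^ia_s$ has length greater than $2\rho$. By Lemma \ref{lem:marks}(i) it is unmarked unless $\sigma$ consists of zeros, and then the answer is in the record.
\end{proof}

\begin{prop}\label{prop:record}
Let $\varphi$ be a flat formula with at most $\ell$ variables, free or bound. If the tuples $a,a'$ from $M$ have the same $12\ell$-record and $\Cal M\models\varphi(a)$, then $\Cal M\models\varphi(a')$.
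\end{prop}
\begin{proof}
Let $N$ and $N'$ be the sets of values at $a$ and at $a'$ of the terms of depth at most $3\ell$. By Lemma \ref{lem:atomic} with $\rho=4\ell$, sending the value of a term at $a$ to its value at $a'$ defines a bijective embedding $g:N\to N'$. It fixes all words of length at most $3\ell$.

Let $A$ consist of the entries of $a$ and of witnesses for $\varphi(a)$, so that $\#A\leq\ell$. Call a component of $A$ anchored if it is low or contains an entry of $a$. Anchored components are contained in $N$. Define a map $e$ to be $g$ on the anchored components and the identity on the remaining special components. By Lemma \ref{lem:move} it suffices to show that $e$ is an embedding.

Suppose it is not. Then there are $x$ in an anchored component and $y$ in a special component $K$ that is not anchored, such that $g(x)$ is equal or adjacent to $y$. The component of $x$ is not low, for otherwise $g(x)=x$. Hence $g(x)$ is at distance less than $\ell$ from an entry of $a'$, and so $K\subseteq N'$. Let $n$ be the type of $K$. The map $g^{-1}$ sends $v_n$ and $0^nv_n$ to marked elements of the form $v$ and $0^nv$. By Lemma \ref{lem:marks}(ii), $v=v_n$. Because $K$ is connected, $g^{-1}$ fixes $K$ pointwise. Therefore $x$ is equal or adjacent to $g^{-1}(y)=y$. This is impossible, as $x$ and $y$ lie in different components.
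\end{proof}

\begin{cor}\label{cor:qe}
Suppose $T$ is computable. Then the theory of $\Cal M(T,\Cal S)$ does not depend on $\Cal S$, is decidable and has effective quantifier elimination.
\end{cor}
\begin{proof}
Let $\varphi(z)$ be flat with at most $\ell$ variables. By Proposition \ref{prop:record} it is equivalent to the disjunction of those $12\ell$-records $R$ for which $\exists z\,(R(z)\wedge\varphi(z))$ is true. By Proposition \ref{prop:sentences} this list of records is computable and does not depend on $\Cal S$. Induction gives an elimination procedure for all formulas that does not depend on $\Cal S$. Finally, quantifier-free sentences are evaluated in the computable structure $\Cal W(T)$.
\end{proof}

\section{Problems in NP}\label{section:np}

Set $n_0:=2$ and $n_{k+1}:=2^{n_k}$. From now on we assume that
\[
T=\{n_k: b_k=1\}
\]
for some $b\in\{0,1\}^{\N}$, and we write $b\res k$ for $(b_0,\dots,b_{k-1})$. By Lemma \ref{lem:oracle}, a machine over $\Cal M$ can compute $b\res k$ in time polynomial in $n_k$. We first observe that guessing bits gives no extra power.

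\begin{lem}\label{lem:search}
Let $Y$ be a set of pairs of bit strings that is decided over $\Cal M$ in polynomial time with parameters $c$. There is a polynomial-time machine with parameters $c$ that, given $w$ and $\un j$, finds a bit string $u$ of size at most $j$ with $(w,u)\in Y$, or reports that there is none.
\end{lem}
\begin{proof}
On these inputs $(w,u)$, the machine for $Y$ only tests atomic formulas at $c$ whose terms have depth at most $\rho$, where $\rho$ is polynomial in $j$ and the size of $w$. Compute the $3\rho$-record of $c$ and $T_{[4\rho]}$. By Lemma \ref{lem:atomic}, a Turing machine with these data can try all $u$ in polynomial space. Now apply Lemma \ref{lem:oracle}.
\end{proof}

\noindent The next result reduces each instance of an NP problem to at most one bit of $b$. Its second part is needed because a reduction can only output elements that it is able to build.

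\begin{prop}\label{prop:critical}
Let $X\in\NP_{\Cal M}$. There are a tuple $c$, a polynomial $q$ and a polynomial-time machine with parameters $c$ that on each input $x\in M^n$ either decides correctly whether $x\in X$, or declares $x$ \textbf{critical for $k$} for some $k$. In the second case:
\begin{itemize}
\item[(i)] $n_k\leq q(n)$, and $x\in X$ iff $b_k=1$;
\item[(ii)] some bit string of size at most $q(n)$ codes a tuple of terms whose value at $c$ is also declared critical for $k$.
\end{itemize}
\end{prop}
\begin{proof}
Take $c$ and $\varphi_n$ from Fact \ref{fact:cook}, with $\varphi_n$ flat and having $\ell$ variables. Let $R$ be the $12\ell$-record of $(x,c)$, let $A:=A_{12\ell}(x,c)$, and let $\theta$ be a flat form of $\exists z\,(R(z)\wedge\varphi_n(z))$. These can be computed in polynomial time. By Proposition \ref{prop:record},
\[
x\in X\ \hbox{ iff }\ \Cal M\models\theta.
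\]
Let $L=L(n)\geq2$ be a polynomial that bounds $\#A$ and the number of variables of $\theta$. Let $k$ be maximal with $n_k\leq L$, and compute $F:=\{n_i: i<k,\ b_i=1\}$. Then $T\cap[1,L]$ is $F$ if $b_k=0$, and $F\cup\{n_k\}$ if $b_k=1$. By Proposition \ref{prop:sentences} and Lemma \ref{lem:oracle}, the machine can evaluate $\theta$ in both $\Cal W(F)$ and $\Cal W(F\cup\{n_k\})$, and it can decide whether $x\in X$ once it knows $b_k$. It proceeds as follows.
\begin{itemize}
\item[(1)] If $2^{n_k}\leq3L$, it computes $b_k$ and decides.
\item[(2)] If $A$ contains elements $v,0v,\dots,0^{n_k}v$ of which the first and the last are marked, then $b_k=1$, and it decides.
\item[(3)] If the two truth values of $\theta$ agree, it decides.
\item[(4)] Otherwise it declares $x$ critical for $k$.
\end{itemize}
Suppose that it reaches (4). Since $2^{n_k}>3L$, Proposition \ref{prop:sentences}(i) shows that $\Cal W(F)\models\theta$ implies $\Cal W(F\cup\{n_k\})\models\theta$. So $\theta$ is false in the first structure and true in the second. This proves (i).

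For (ii), classify the components of $A$ relative to $L$. Let $A_0$ be the union of those that are low, are special or contain an entry of $c$. By Lemma \ref{lem:move}, the identity on $A_0$ extends to an embedding $e$ of $A$ into $\Cal M$ whose other values are words of length at most $13L$. Then $(e(x),c)$ has the record $R$, and $A_{12\ell}(e(x),c)=e(A)$. Hence $e(x)$ is declared critical for $k$ as well.

Since (2) did not apply, each special component has type $n_i$ for some $i<k$. As $2^{n_i}\leq L$, it consists of words of length at most $3L+1$. Low components consist of words of length less than $3L$. The elements of a component that contains an entry of $c$ are values at $c$ of terms of depth less than $L$. Thus each entry of $e(x)$ is the value at $c$ of a term of depth at most $13L$, and (ii) follows.
\end{proof}

\section{Models with finitely many degrees}

We now choose $b$ and $\Cal S$. A delay chosen with knowledge of $b_k$ could give this bit away. We therefore only use delays that are determined by the earlier bits.

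\subsection*{The hidden bits}
A \textbf{guessing rule} is a primitive recursive function from finite binary sequences to $\{0,1,?\}$.

\begin{lem}\label{lem:b}
There is a computable $b\in\{0,1\}^{\N}$ with the following property. If $G$ is a guessing rule and $G(b\res k)\neq{?}$ for infinitely many $k$, then $G(b\res k)=1-b_k$ for some $k$.
\end{lem}
\begin{proof}
Enumerate the guessing rules effectively as $G_0,G_1,\dots$. Given $b\res k$, take the least $e\leq k$ that has not been used and satisfies $G_e(b\res k)\neq{?}$. Set $b_k:=1-G_e(b\res k)$ and declare $e$ used. If there is no such $e$, set $b_k:=0$. Each index is used at most once, so the index of a rule that guesses infinitely often is eventually used.
\end{proof}

\noindent Fix such a $b$. A function $f:\N\to\N$ is \textbf{predictable} if $f(k)$ is a primitive recursive function of $b\res k$, and a subset of $\N$ is predictable if its characteristic function is. For example, $k\mapsto n_k$ is predictable.

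\subsection*{The parameters}
Fix $r\geq1$. For $I\subseteq\{0,\dots,r-1\}$, let $\N_I$ be the set of $k\in\N$ whose remainder modulo $r$ lies in $I$. For each $i<r$ choose a non-principal ultrafilter $\Cal U_i$ on $\N$ that contains $\N_{\{i\}}$. Call $f$ \textbf{$i$-fast} if
\[
\{k: f(k)>n_k^d\}\in\Cal U_i\quad\hbox{for every } d\in\N.
\]
Let $\Cal F$ be the set of predictable functions $f$ that are $i$-fast for every $i<r$ and satisfy $n_k\leq f(k)<n_{k+1}$ for all $k$. It contains $k\mapsto n_{k+1}-1$. For $f\in\Cal F$, let $\alpha_f$ be the characteristic sequence of $\{f(k): b_k=1\}$. Set
\[
\Cal M_r:=\Cal M(T,\{\alpha_f: f\in\Cal F\}).
\]
This structure is countable, and in this section all machines run over it. A machine with the parameter $(\alpha_f,0)$ can read the first $m$ terms of $\alpha_f$ in $O(m)$ steps.

\begin{lem}\label{lem:horizon}
Let $c$ be a tuple from $\Cal M_r$. There is a predictable function $t$, which is $i$-fast for all $i<r$ and satisfies $t(k)<n_{k+1}$, with the following property. The truth value at $c$ of an atomic formula whose terms have depth less than $t(k)$ is a primitive recursive function of the formula and $b\res k$.
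\end{lem}
\begin{proof}
Each entry of $c$ is a word or a pair $(\sigma\beta,h)$, where $\beta$ arises from some $\alpha_f$ by deleting an initial segment. Let $m$ exceed the lengths of these segments and of the entries that are words. Let $f_0(k)$ be the minimum of $n_{k+1}-1$ and the values $f(k)$ for these finitely many $f$. Set
\[
t(k):=\lfloor\max(f_0(k)-m,0)/4\rfloor.
\]
Then $t$ is predictable and $i$-fast for all $i$. We may assume $t(k)>0$, so that $4t(k)+m\leq f_0(k)$. For $\rho<n_{k+1}$, the set $T_{[\rho]}$ is determined by $b\res k$. By Lemma \ref{lem:atomic} it is enough to compute the $3t(k)$-record of $c$.

The marks in this record concern pairs, which are unmarked, and words of length less than $n_{k+1}$. The letters in it are fixed data or terms of some $\alpha_f$ at positions below $f(k)$. Such terms are determined by the $b_j$ and $f(j)$ with $j<k$. Finally, let $c_s,c_u$ be pairs. Comparing second coordinates, we see that $\{(i,j):p^ic_s=p^jc_u\}$ is empty or of the form $\{(i_0+l,j_0+l): l\in\N\}$. This is a finite amount of information and can be built into the program. All these computations are primitive recursive.
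\end{proof}

\noindent Consequently, a machine with parameters $c$ that runs on a bit string, with time bound less than $t(k)$, can be simulated primitive recursively from $b\res k$.

\subsection*{The degrees}
For $I\subseteq\{0,\dots,r-1\}$ set
\[
Q_I:=\{\un{n_k}: k\in\N_I,\ b_k=1\}.
\]
By Lemma \ref{lem:marks}(ii), $b_k=1$ iff there is $v$ such that $v$ and $0^{n_k}v$ are marked. Hence $Q_I\in\NP_{\Cal M_r}$.

\begin{lem}\label{lem:hard}
If $I\not\subseteq J$, then $Q_I$ cannot be decided in polynomial time, even with an oracle for $Q_J$.
\end{lem}
\begin{proof}
Suppose it can, and let $i\in I\setminus J$. Consider the input $\un{n_k}$ for large $k\in\N_{\{i\}}$. All oracle queries have size less than $n_{k+1}$. Since $k\notin\N_J$, they can be answered from $b\res k$, which is computable in time polynomial in $n_k$. So there is a machine without oracle, with some parameters $c$ and time bound $q$, that computes $b_k$ from $\un{n_k}$ for all $k\in\N_{\{i\}}$.

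Take $t$ from Lemma \ref{lem:horizon}. The set $Z:=\{k\in\N_{\{i\}}: q(n_k)<t(k)\}$ is predictable. It lies in $\Cal U_i$ and so is infinite. Simulating the machine gives a guessing rule $G$ with $G(b\res k)=b_k$ for $k\in Z$, and $G(b\res k)={?}$ for $k\notin Z$. This contradicts Lemma \ref{lem:b}.
\end{proof}

\begin{prop}\label{prop:degrees}
Let $X\in\NP_{\Cal M_r}$. Then either $X\in\PP_{\Cal M_r}$, or $X\leq Q_I\leq X$ for some non-empty $I$.
\end{prop}
\begin{proof}
We may assume that $X$ is non-trivial. Take $c$, $q$ and the machine from Proposition \ref{prop:critical}. By Lemma \ref{lem:search} there is a procedure $\mathrm{Search}(k,j)$, with parameters $c$ and some time bound $q_1(n_k+j)$, that looks for a bit string of size at most $j$ coding a tuple of terms whose value at $c$ is critical for $k$. Let $t$ be given for $c$ by Lemma \ref{lem:horizon}. Define
\[
\mu(k):=\min\{j: q_1(n_k+j)\geq t(k)\hbox{ or }\mathrm{Search}(k,j)\hbox{ succeeds}\}.
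\]
Then $\mu(k)\leq t(k)<n_{k+1}$. To compute $\mu(k)$ we only need to run the search when its time bound is less than $t(k)$. Hence $\mu$ is predictable. Set
\[
I:=\{i<r:\mu\hbox{ is not $i$-fast}\}.
\]

\noindent We first bound $X$ from above. Define
\[
f(k):=\begin{cases} n_{k+1}-1,&\hbox{if }k\in\N_I;\\ \max(\mu(k),n_k),&\hbox{otherwise.}\end{cases}
\]
By the choice of $I$, we have $f\in\Cal F$. Suppose that $x\in M^n$ is critical for some $k\notin\N_I$. By Proposition \ref{prop:critical}, $n_k\leq q(n)$ and $\mathrm{Search}(k,q(n))$ succeeds. Thus $f(k)\leq q(n)$. It follows that $b_k=1$ iff $\alpha_f$ has a $1$ at some position $m\leq q(n)$ with $n_k\leq m<n_{k+1}$. So with the additional parameter $(\alpha_f,0)$ we can decide in polynomial time whether $x\in X$, unless $x$ is critical for some $k\in\N_I$. In that case $x\in X$ iff $\un{n_k}\in Q_I$. If $I=\emptyset$, this shows $X\in\PP_{\Cal M_r}$. If $I\neq\emptyset$, then $Q_I$ is non-trivial by Lemma \ref{lem:hard}, and we obtain $X\leq Q_I$.\newline

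\noindent It remains to show that $Q_I\leq X$ when $I\neq\emptyset$. Since $t$ is $i$-fast and $\mu$ is not, there is $d$ such that the predictable set
\[
Z:=\{k\in\N_I:\mu(k)\leq n_k^d\hbox{ and }q_1(n_k+n_k^d)<t(k)\}
\]
lies in $\Cal U_i$ for every $i\in I$. For $k\in Z$, the first condition in the definition of $\mu(k)$ fails at $j=\mu(k)$. Therefore $\mathrm{Search}(k,n_k^d)$ succeeds. Define $f'(k):=n_k$ for $k\in\N_I\setminus Z$, and $f'(k):=n_{k+1}-1$ otherwise. The set $\N_I\setminus Z$ belongs to none of the ultrafilters, so $f'\in\Cal F$.

The reduction works as follows. An input that is not of the form $\un{n_k}$ with $k\in\N_I$ is sent to a fixed non-member of $X$. On such an input $\un{n_k}$, run $\mathrm{Search}(k,n_k^d)$. If it succeeds, output the value at $c$ of the terms it finds. This tuple is critical for $k$, so it lies in $X$ iff $b_k=1$. If the search fails, then $k\notin Z$, and hence $b_k=\alpha_{f'}(n_k)$. Read this bit from the parameter $(\alpha_{f'},0)$, and output a fixed member or a fixed non-member of $X$ accordingly.
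\end{proof}

\begin{proof}[Proof of Theorem A]
Since $b$ is computable, so is $T$. By Corollary \ref{cor:qe}, all structures $\Cal M(T,\Cal S)$ have the same theory, and this theory is decidable and has effective quantifier elimination.

Let $r\geq1$. Assign to $\emptyset$ the least NP-degree over $\Cal M_r$, and to each non-empty $I\subseteq\{0,\dots,r-1\}$ the degree of $Q_I$. Clearly $Q_I\leq Q_J$ when $\emptyset\neq I\subseteq J$. By Lemma \ref{lem:hard} the assignment is an order embedding, and by Proposition \ref{prop:degrees} it is onto. For $r=1$ there are exactly two NP-degrees, so $\PP_{\Cal M_1}\neq\NP_{\Cal M_1}$ and no problem is intermediate.

For $r=0$, let $\Cal S$ consist of the characteristic sequence of $T$. With this sequence as a parameter, $b_k$ can be read in $O(n_k)$ steps. By Proposition \ref{prop:critical}(i), $\PP=\NP$ over $\Cal M(T,\Cal S)$.
\end{proof}

\section{Borel structures}

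Over $\Cal M_1$, the scales on which a complete problem is easy are governed by an ultrafilter. In the setting of Theorem B the analogous sets form an analytic ideal, and such an ideal is far from maximal.

\begin{fact}[Talagrand {\cite[Th\'eor\`eme 21]{Talagrand}}]\label{fact:talagrand}
Let $\Cal I$ be a proper ideal on $\N$ that contains all finite sets and has the Baire property. Then there is a partition of $\N$ into finite intervals such that no member of $\Cal I$ contains infinitely many of them.
\end{fact}

\noindent For the rest of the paper, let $\Cal M$ be a Borel structure that has quantifier elimination and stores sets. Let $X,Y\in\NP_{\Cal M}$ be non-trivial problems with $X\leq Y$ and $Y\not\leq X$.

\begin{lem}\label{lem:slow}
There are a machine that decides $Y$ and a function $\tau:\N\to\N$ such that the machine takes at most $\tau(n)$ steps on inputs of size at most $n$.
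\end{lem}
\begin{proof}
By Fact \ref{fact:cook} and quantifier elimination, each $Y\cap M^n$ is defined by a quantifier-free formula over one fixed tuple of parameters. Code this sequence of formulas by a subset of $\N$. Since $\Cal M$ stores sets, a machine can retrieve the $n$-th formula and evaluate it.
\end{proof}

\noindent Let $\Cal I$ be the family of all $S\subseteq\N$ for which there is a polynomial-time computable map $g$ such that $x\in Y$ iff $g(x)\in X$, for every $x$ whose size lies in $S$.

\begin{lem}\label{lem:ideal}
The family $\Cal I$ is a proper ideal, contains all finite sets and has the Baire property.
\end{lem}
\begin{proof}
It is closed under subsets, and it contains the finite sets by Lemma \ref{lem:slow}. It is closed under unions, because a machine can test whether the size of its input lies in a given set. Since $Y\not\leq X$, we have $\N\notin\Cal I$.

There are countably many programs $e$ with a polynomial clock. Let $C_{e,n}$ be the set of tuples $c$ such that $e$, run with parameters $c$, reduces $Y$ to $X$ correctly on all inputs of size $n$. On these inputs the computation is a finite tree of atomic tests with tuples of terms at the leaves. The sets $X\cap M^m$ and $Y\cap M^n$ are definable. Hence $C_{e,n}$ is definable, and by quantifier elimination it is Borel. Now
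\[
S\in\Cal I\ \hbox{ iff }\ \exists e\,\exists c\,\forall n\,(n\in S\rightarrow c\in C_{e,n}).
\]
So $\Cal I$ is analytic, and it has the Baire property by \cite[21.6]{Kechris}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X$ and $Y$ have the degrees $\mathbf a$ and $\mathbf b$. Apply Fact \ref{fact:talagrand} to $\Cal I$, and among the resulting intervals choose $J_0,J_1,\dots$ such that
\begin{equation}\label{eq:gaps}
\min J_{k+1}>2^{\max J_k}+\tau(\max J_k).
\end{equation}
For $E\subseteq\N$ set $J_E:=\bigcup_{k\in E}J_k$ and
\[
Y_E:=\{(0,x): x\in X\}\cup\{(1,y): y\in Y\hbox{ and the size of $y$ lies in }J_E\}.
\]
Since $\Cal M$ stores sets, $X\leq Y_E\leq Y$. If $E\setminus E'$ is finite, then $Y_E\leq Y_{E'}$ by Lemma \ref{lem:slow}.

Conversely, suppose that $g$ reduces $Y_E$ to $Y_{E'}$ in polynomial time. Let $y$ have size $n\in J_k$, where $k\in E\setminus E'$ is large. Then $y\in Y$ iff $g(1,y)\in Y_{E'}$, and $g(1,y)$ has size less than $2^n$. If $g(1,y)=(0,x)$, then $y\in Y$ iff $x\in X$. If $g(1,y)=(1,y')$ and the size of $y'$ lies in $J_{E'}$, then by \eqref{eq:gaps} this size is at most $\max J_{k-1}$, and we can decide within $n$ steps whether $y'\in Y$. In all other cases $y\notin Y$. This shows that $J_{E\setminus E'}\in\Cal I$, and hence $E\setminus E'$ is finite.

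Thus $E\mapsto Y_E$ induces an order embedding of $\Cal P(\N)/\mathrm{Fin}$ into $[\mathbf a,\mathbf b]$. If $\PP_{\Cal M}\neq\NP_{\Cal M}$, take $X\in\PP_{\Cal M}$ and $Y\notin\PP_{\Cal M}$. Then $Y_E$ is intermediate whenever $E$ and $\N\setminus E$ are both infinite.
\end{proof}

\end{document}
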